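# Sharp heat kernel estimates for all times for relativistic stable operators with critical potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove two-sided estimates, sharp up to multiplicative constants and valid for all times, for the heat kernel of the relativistic stable operator with a Hardy potential. They extend the finite-time estimates of Jakubowski, Kaleta and Szczypkowski in the whole range of parameters, and they include the Coulomb potential with critical coupling.

## 1. Introduction

Fix $d\in\mathbb N$, $0<\alpha<2\wedge d$ and $0<\delta<d-\alpha$, and put $a=\alpha/2$, $\delta^*=(d-\alpha)/2$. We study
$$L=-(-\Delta+1)^{\alpha/2}+V,$$
where $V$ is one of the two Hardy potentials
$$V_\delta(x)=\frac{2^{a}\,\Gamma(\frac{d-\delta}2)}{\Gamma(\frac{d-\delta-\alpha}2)}\,\frac{K_{(\delta+\alpha)/2}(|x|)}{K_{\delta/2}(|x|)}\,|x|^{-a},\qquad V^0_\delta(x)=\kappa_\delta|x|^{-\alpha},\quad \kappa_\delta=\frac{2^\alpha\Gamma(\frac{\delta+\alpha}2)\Gamma(\frac{d-\delta}2)}{\Gamma(\frac\delta2)\Gamma(\frac{d-\delta-\alpha}2)}.$$
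Let $p$ be the heat kernel of $-(-\Delta+1)^{\alpha/2}$ and $\tilde p$ that of $L$. Jakubowski, Kaleta and Szczypkowski [13, Theorems 1.2 and 5.1] proved for both potentials and every $t_0<\infty$ that
$$\tilde p(t,x,y)\approx p(t,x,y)H^0(t,x)H^0(t,y),\qquad 0<t\le t_0,\quad x,y\in\mathbb R^d_0:=\mathbb R^d\setminus\{0\},\tag{1.1}$$
where $H^0(t,x)=1+(t^{1/\alpha}/|x|)^{\delta\wedge(d-\alpha-\delta)}$ and the constants depend on $t_0$.

Our aim is to remove the restriction on time. Formula (1.1) does not survive, for two reasons: $L$ has a ground state, and $V$ decays slowly enough to change the exponent of the kernel far from the origin.

### 1.1. Main results

Put $H(x)=H^0(1,x)$, $A_\mu=\Gamma(\mu+a)/\Gamma(\mu)$ and $A_0=0$. The behaviour of $V$ at infinity is described by
$$\mu=\tfrac{d-\alpha-\delta}2,\quad V_\infty(s)=2^aA_\mu s^{-a}\quad\text{if }V=V_\delta;\qquad \mu=0,\quad V_\infty(s)=\kappa_\delta s^{-\alpha}\quad\text{if }V=V^0_\delta.$$

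The following quantities depend on $t\ge1$ and $x,y\in\mathbb R^d$. Let $b$ be the point of the segment $[x,y]$ nearest to the origin, and let
$$T=t+|x-y|,\qquad r=1+|x|\wedge|y|,\qquad \ell=t^{1/a}\wedge(T/t)^{1/(1-a)}.$$
For a large fixed $N$ define a smoothed potential and the free Lagrangian by
$$W(z)=V_\infty\big(\sqrt{N^2\ell^2+|z|^2}\big),\qquad \mathcal L(v)=\max_{|\xi|\le1}\{\xi\cdot v+(1-|\xi|^2)^a\}.$$
The corresponding classical action is
$$S=\inf\Big\{\int_0^t\big(\mathcal L(\dot X_u)-W(X_u)\big)\,du:\ X\text{ absolutely continuous},\ X_0=x,\ X_t=y\Big\}.$$
The prefactors are
$$P=t\,T^{-\frac{d+1+\alpha}2}\big(1+tT^{-a}\big)^{\frac{\alpha-1}{2-\alpha}},\qquad \Lambda(\rho)=\Big(1+\frac\ell r\Big)^\mu\Big[1+\Big(1\wedge\frac{t^{1/a}}r\Big)^{1+a}J\Big(\frac\rho{r\wedge\ell}\Big)\Big],$$
where $J(s)=\int_0^1(s+\theta)^{-2\mu}\theta^{-a}\,d\theta$. For $s\le1$, $J(s)$ is comparable to $1$, $\log(2/s)$ or $s^{1-a-2\mu}$ according as $2\mu+a$ is less than, equal to or greater than $1$. Set
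$$Q_0(t,x,y)=P\,\Lambda(|b|+\sqrt r)\,e^{-S}.$$

We begin with the range in which $h_\delta(x)=|x|^{-\delta/2}K_{\delta/2}(|x|)$ is the ground state. Let
$$h(t,x)=h_\delta(x)\big(1\wedge t|x|^{-a}\big)^{1+(d-\delta)/\alpha}.$$

**Theorem 1.1.** *Let $V=V_\delta$ with $0<\delta\le\delta^*$. There is $N_0=N_0(d,\alpha,\delta)$ such that for every $N\ge N_0$,*
$$\tilde p(t,x,y)\approx H(x)H(y)\,Q_0(t,x,y)+h(t,x)h(t,y),\qquad t\ge1,\quad x,y\in\mathbb R^d_0.$$
*The constants depend only on $d,\alpha,\delta,N$.*

Call $x,y$ *opposite* if $|x|\wedge|y|>2+2|b|$. If they are not opposite, put $Q=Q_0$. If they are, put
$$Q(t,x,y)=P\,r^{-\frac{d-1}2}\int_{\{z\perp x-y,\ |z-b|\le r/2\}}\Lambda(1+|z|)\,e^{-S_z}\,dz.$$
Here $S_z$ is defined like $S$, with the paths required to visit $z$. For $d=1$ the integral means evaluation at $z=0$. Let $E$ be the bottom of the spectrum of $-L$ in $L^2(\mathbb R^d)$. By Lemma 2.1 below, $0\le E<1$.

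**Theorem 1.2.** *Let $V=V_\delta$ or $V=V^0_\delta$ with $0<\delta<d-\alpha$. There is $N_0=N_0(d,\alpha,\delta)$ such that for every $N\ge N_0$, for $t\ge1$ and $x,y\in\mathbb R^d_0$,*
$$\frac{\tilde p(t,x,y)}{H(x)H(y)}\approx Q(t,x,y)+\iint_{\substack{s,u>0\\ s+u<t}}Q(1+s,0,x)\,Q(1+u,0,y)\,e^{-E(t-s-u)}\,ds\,du.$$
*The constants depend only on $d,\alpha,\delta,N$.*

Together with (1.1) for $t\le1$, this determines $\tilde p$ up to constant factors on $(0,\infty)\times\mathbb R^d_0\times\mathbb R^d_0$. The upper and lower bounds have the same exponent. For $d=3$ and $\alpha=1$, Theorem 1.2 covers $\sqrt{-\Delta+1}-\kappa/|x|$ for all $0<\kappa\le2/\pi$.

**Remark 1.3.** For $\alpha=1$ we have $\mathcal L(v)=\sqrt{1+|v|^2}$. For $t\le T^a$ we have $S=|x-y|+O(1)$, so Theorem 1.1 is then an elementary formula. Theorem 1.2 is less explicit than Theorem 1.1: we do not compute $E$ or evaluate the two integrals. Other masses follow by scaling, as in [13].

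### 1.2. Methods

The proof has three steps.

- $(S_1)$ We estimate the kernel of the $a$-stable subordinator perturbed by a potential with a Hardy peak and a slowly varying tail (Proposition 3.1).
- $(S_2)$ We estimate the heat kernel for the bounded potential $V\wedge V(N)$ (Proposition 4.1).
- $(S_3)$ We restore the singular part of $V$ by a renewal formula (Proposition 5.1).

In $(S_2)$ we condition on the Brownian motion that is being subordinated. Along a Brownian path of speed close to $2$, the tail $2^aA_\mu|x|^{-a}$ of $V_\delta$ becomes the potential $A_\mu|s|^{-a}$, which is of Hardy type for the subordinator. This is the origin of $\Lambda$. We then average over the path by Laplace's method.

### 1.3. Historical and bibliographical comments

The potential $V_\delta$ comes from the construction of Bogdan, Dyda and Kim [3]. For the fractional Laplacian with a Hardy potential, Bogdan, Grzywny, Jakubowski and Pilarczyk [4] obtained sharp bounds for all times, a case in which scaling is available. For the relativistic operator the closest work is [13], whose results we use. The companion paper [14] gives finite-time upper bounds for more general Lévy operators, and [15] treats invariant functions in general. I know of no earlier two-sided estimate of $\tilde p$ for large times.

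Sharp estimates of the free kernel are due to Budnik, Grzywny and Sztonyk [7]; they are not needed here. Large-time bounds for non-local operators with confining potentials are in [8, 16]. Chen and Wang [9] treat the Laplacian with decaying potentials, with different constants in the upper and lower exponents.

Several of our tools are standard: perturbation series [5] and their localization to slices [6], Laplace's method on Wiener space [18], action functionals as decay rates [1], and the Fourier proof of the local limit theorem [17]. Step $(S_3)$ resembles the gluing argument of Grigor'yan and Saloff-Coste [11].

### 1.4. Notation and organization

We write $\varepsilon=N^{-a}$ and $m=N\ell$, and always take $N$ large. Constants $c,C$, and those implicit in $\approx$ and $O(\cdot)$, may depend on $d,\alpha,\delta$ and on the parameters $C_0,C_1,C_2$ below. In Sections 2–4 they do not depend on $N$ unless $N$ appears as a subscript.

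Section 2 contains preliminaries. Sections 3, 4 and 5 carry out the three steps, and the theorems are proved in Section 5. Facts on the subordinator are listed in the Appendix.

## 2. Preliminaries

### 2.1. Schrödinger perturbations and known estimates

Perturbed kernels are defined by the perturbation series of [5]. They satisfy the Chapman–Kolmogorov equation and Duhamel's formula, and a sum of non-negative potentials may be added in two steps. Let $\tilde P_t$ be the operator with kernel $\tilde p(t,\cdot,\cdot)$.

For bounded $s$ one has $p(s,x,y)\approx s^{-d/\alpha}\wedge sK_{(d+\alpha)/2}(|x-y|)|x-y|^{-(d+\alpha)/2}$, see [13, Appendix]. With (1.1) this gives, for $1/2\le s\le3$,
$$p(s,x,y)\approx(1+|x-y|)^{-\frac{d+1+\alpha}2}e^{-|x-y|},\qquad \tilde p(s,x,y)\approx H(x)p(1,x,y)H(y),\tag{2.1}$$
and $\tilde P_s1\le CH$ for $s\le1$. By [13, Sections 2 and 4], $V$ is radially decreasing, $V^0_\delta\le V_\delta$, and
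$$\tilde P_th_\delta\le h_\delta,\qquad\text{with equality if }V=V_\delta\text{ and }\delta\le\delta^*.\tag{2.2}$$

### 2.2. The truncated potential

Let $\bar V=V\wedge V(N)$ and $U=V-\bar V$. Then $U$ is supported in $\{|z|\le N\}$ and $UH\in L^1$. Let $q$ be the perturbation of $p$ by $\bar V$, and $\bar P_t$ the corresponding operator. We have $p\le q\le e^{tV(N)}p$. Hence (2.1) and the Chapman–Kolmogorov equation give, for $s,s'\ge1$, $|s-s'|\le2$ and $|z|\le N$,
$$q(s,x,y)\approx q(s',x,y),\qquad q(s,z,y)\approx_N q(s',0,y).\tag{2.3}$$
Since $V(z)=V_\infty(|z|)(1+O(1/|z|))$ at infinity, we have for all $z$ and $j=0,1,2$,
$$\begin{gathered}\bar V\le C\varepsilon,\qquad |\nabla^jW(z)|\le C(m+|z|)^{-a-j},\\ |\bar V(z)-2^aA_\mu(1+|z|)^{-a}|\le C_N(1+|z|)^{-2a},\qquad |\bar V(z)-W(z)|\le C_N\ell\,(1+|z|)^{-1-a}.\end{gathered}\tag{2.4}$$

**Lemma 2.1.** *We have $0\le E<1$, and $\tilde P_t\varphi=e^{-Et}\varphi$ for some strictly positive $\varphi\in L^2$. If $V=V_\delta$ and $\delta\le\delta^*$, then $E=0$.*

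*Proof.* By (2.2) and Schur's test, $\|\tilde P_t\|=e^{-Et}\le1$. Since $h_\delta\in L^2$ for $\delta\le\delta^*$, (2.2) also gives the last assertion. The form of $(-\Delta+1)^a-\bar V$ on a normalized bump of large width $R$ is at most $1+CR^{-2}-cR^{-\alpha}<1$. Hence $E<1$.

Take $N$ with $V(N)<1-E$. Duhamel's formula gives
$$\tilde P_11(x)\le e^{V(N)-1}+C\,\|UH\|_1\sup_{s\le1,\,|z|\le N}p(s,x,z).$$
For a large ball $B$, Schur's test therefore gives $\|1_{B^c}\tilde P_11_{B^c}\|<e^{-E}$. The operator $1_B\tilde P_1$ is Hilbert–Schmidt, because $\int_B\tilde p(2,x,x)\,dx<\infty$. So $e^{-E}$ lies above the essential spectrum of $\tilde P_1$ and is an eigenvalue. The kernel is strictly positive, so the eigenfunction may be taken strictly positive. ∎

### 2.3. The action

Write $\mathcal L(v)=\max_{0\le\lambda\le1}\{\lambda+|v|\sqrt{1-\lambda^{1/a}}\}$. This shows that
$$1\vee|v|\le\mathcal L(v)\le1+|v|,\qquad \mathcal L(v)-|v|\approx(1+|v|)^{-a/(1-a)}.\tag{2.5}$$
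By the minimax theorem,
$$\mathcal L(v)=\min_{s>0}\Big\{s+\frac{|v|^2}{4s}+I(s)\Big\},\qquad I(s)=\max_{\lambda\ge0}(\lambda-s\lambda^{1/a})=(1-a)(a/s)^{\frac a{1-a}}.\tag{2.6}$$

We distinguish two regimes.

- Regime (I): $t\le T^a$. Here $t=\ell^a$.
- Regime (II): $t>T^a$. Here $t\ell^{-a}=T/\ell$.

In both, $1\le\ell\le T$. From (2.5), Jensen's inequality and $W\le C\varepsilon\ell^{-a}$ we get
$$S\ge(1-C\varepsilon)t\quad\text{always},\qquad S\ge|x-y|+cT/\ell\quad\text{in regime (II)}.\tag{2.7}$$
In regime (I), motion at constant speed and (2.5) give $S=|x-y|+O(1)$ and $S_z=|x-z|+|z-y|+O(1)$.

## 3. Heat kernel of the stable subordinator with a potential

Let $\eta_t$ be the density of the $a$-stable subordinator and $\Pi(s)=\frac a{\Gamma(1-a)}s^{-1-a}$ its Lévy density. For bounded Borel $w$ and $u<s$, let $Z^w(t,u,s)$ be the perturbation of $\eta_t(s-u)$ by $w$. Put $G^w(u,s)=\int_0^\infty Z^w(t,u,s)\,dt$. For constant $w=\lambda$ this is $k_\lambda(s-u)$, see the Appendix. The perturbation series shows that $Z^w$ is unchanged when the interval and the potential are both reflected.

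The subordinator passes every level $c\in(u,s)$ by a jump. So the Ikeda–Watanabe formula [12] gives
$$Z^w(\cdot,u,s)=\int_u^c\!\int_c^sZ^w(\cdot,u,v)*Z^w(\cdot,v',s)\,\Pi(v'-v)\,dv'\,dv,\tag{3.1}$$
where $*$ is convolution in time.

Fix $0<\rho\le1$, $\sigma_1\ge0$ and $\sigma_2>0$. Put $\sigma=\sigma_1+\sigma_2$ and $\chi(s)=(\rho+|s|)\wedge1$. Cut $[-\sigma_1,\sigma_2]$ into closed *cells* $I$ at $0$ and at the points where $\rho+|s|$ is an integer or a power of $2$. A cell is *outer* if $\chi=1$ on it, and *inner* otherwise. On each cell, $\chi\ge|I|$ and $\chi$ varies by at most a factor $2$.

Let $w\ge0$ be bounded and Borel, and let $f$ be continuous with $0\le f\le f_0\le 1$. Define
$$e_I=\sup_I\chi^a\big|w-f-A_\mu(\chi^{-a}-1)\big|,\qquad \mathcal E=\sum_I(e_I+e_I^{1/a})+\sum_{I\text{ outer}}\operatorname{osc}_If.$$
The letter $\Theta$ denotes a number $e^{C(1+\mathcal E)}$, where $C$ may change from line to line. We write $A\asymp B$ for $\Theta^{-1}B\le A\le\Theta B$. With $\sigma_-=\sigma_1\wedge\sigma_2$ and $\chi_-=\chi(\sigma_-)$, put
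$$\Lambda_j=\chi_-^{-\mu}\big[1+\vartheta_jJ(\rho/\chi_-)\big],\qquad \vartheta_{\rm I}=(1+\sigma_-)^{-1-a},\quad\vartheta_{\rm II}=1.$$

**Proposition 3.1.** *Let $C_1\ge1$ and let $f_0=f_0(a,C_1)$ be small. Assume one of the following.*

- *(I) $t=1$ and $\sigma\ge1/C_1$. Put $Z_*=\sigma^{-1-a}\Lambda_{\rm I}$.*
- *(II) $t\ge1$ and $t/C_1\le\sigma\le C_1t$. Put $Z_*=t^{-1/2}\Lambda_{\rm II}\,e^\Psi$, where $\Psi=\min_{\lambda\ge0}\big\{\int_{-\sigma_1}^{\sigma_2}(\lambda+f)^{1/a}-\lambda t\big\}$.*

*Then $Z^w(t,-\sigma_1,\sigma_2)\le\Theta Z_*$. For every $M$ there is $c_M>0$ such that $Z^w(t,-\sigma_1,\sigma_2)\ge c_MZ_*$ whenever $\mathcal E\le M$.*

### 3.1. Stability

A *skeleton* $\mathfrak s$ lists the visited cells $I$, together with the first and last points $u_I<s_I$ visited in each. Iterating (3.1) gives
$$Z^w(\cdot,u,s)=\int\mathop{*}_{I\in\mathfrak s}Z^w(\cdot,u_I,s_I)\ \mathfrak m(d\mathfrak s),\tag{3.2}$$
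with a measure $\mathfrak m$ that does not depend on $w$.

**Lemma 3.2.** *Let $|v|\le C\chi^{-a}$ and $v'\ge-1$ on $[u,s]\subset[-\sigma_1,\sigma_2]$. Put $e_I'=\sup_{I\cap[u,s]}\chi^a|v'-v|$. Then*
$$\Big|\log\frac{G^{v'}(u,s)}{G^v(u,s)}\Big|\le C\sum_I\big(e'_I+(e'_I)^{1/a}\big).$$

*Proof.* By (3.2) it suffices to treat $u,s$ in one cell. Let $g=s-u$, so that $g\le\chi$. Then
$$Z^{v'}-Z^v\le(e^{e_I'tg^{-a}}-1)\,e^{Ctg^{-a}}\eta_t(g).$$
Hence $G^{v'}-G^v\le g^{a-1}(k_{C+e'_I}(1)-k_C(1))$, while $G^v\ge g^{a-1}k_{-C}(1)$. The upper bound follows from (A.2). For the lower bound, apply the upper bound with $v\wedge v'$ and $v$ in place of $v$ and $v'$. ∎

### 3.2. The Green function

Put $w'=w1_{\{\chi<1\}}$.

**Lemma 3.3.** *Let $\sigma\ge1/(2C_1)$.*

*(i) Uniformly for $\lambda$ in a compact subset of $(0,\infty)$, $\ G^{\lambda+w}(-\sigma_1,\sigma_2)\asymp\Lambda_{\rm II}\exp\int_{-\sigma_1}^{\sigma_2}(\lambda+f)^{1/a}$.*

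*(ii) $G^{w'-1}(-\sigma_1,\sigma_2)\asymp\sigma^{-1-a}\Lambda_{\rm I}$.*

*Proof.* In case (ii), put $\lambda=-1$ and replace $(w,f)$ by $(w',0)$. The new value of $\mathcal E$ is at most $C(1+\mathcal E)$. Let $\bar f=(\lambda+f)^{1/a}-\lambda^{1/a}$ in case (i) and $\bar f=0$ in case (ii). For $s\geq0$ put $\phi(s)=\chi(s)^\mu\exp\int_0^s\bar f$.

*Step 1.* We claim that for $0\le u<s\le\sigma_2$,
$$G^{\lambda+w}(u,s)\asymp k_\lambda(s-u)\,\phi(s)/\phi(u).\tag{3.3}$$
Fix $u$ and define
$$\tilde w(s)=\int_u^s\frac{k_\lambda(v-u)}{k_\lambda(s-u)}\Big(1-\frac{\phi(v)}{\phi(s)}\Big)\Pi(s-v)\,dv\ge0.$$
Integrate (3.1) for the constant potential $\lambda$ in time, multiply by $\phi'(c)$, and integrate over $c\in(u,s)$. The result says that the right side $Y(s)$ of (3.3) solves
$$Y(s)=k_\lambda(s-u)+\int_u^sY(v)\tilde w(v)k_\lambda(s-v)\,dv.$$
We show below that $\tilde w$ is bounded, so this Volterra equation gives $Y=G^{\lambda+\tilde w}(u,\cdot)$. It remains to compare $\tilde w$ with $w$.

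Suppose $\chi(s)<1$. Put $\tau=(s-u)/\chi(s)=1-\chi(u)/\chi(s)$ and substitute $s-v=\theta(s-u)$. Since $k_\lambda(g)=g^{a-1}(1/\Gamma(a)+O(g^a))$ for $g\le1$, we obtain
$$\chi(s)^a\tilde w(s)=\tau^{-a}\int_0^1(1-\theta)^{a-1}\big(1-(1-\theta\tau)^\mu\big)\Pi(\theta)\,d\theta+O(\chi(s)^a).$$
The first term vanishes if $\mu=0$. If $\mu>0$, it is $O(\tau^{1-a})$, and at $\tau=1$ it equals $A_\mu$ by the Beta integral. It differs from $A_\mu$ by $O((1-\tau)^{\mu\wedge1})$, because $|(1-\theta\tau)^\mu-(1-\theta)^\mu|\le C\theta(1-\tau)^{\mu\wedge1}$. These errors have a bounded sum over the inner cells.

Suppose $\chi(s)=1$. Then $1-\phi(v)/\phi(s)\le C((s-v)\wedge1)$, so $\tilde w(s)\le C$ if $s-u\le3$. Let $s-u>3$ in case (i). By (A.2), up to an error $O(e^{-c(s-u)})$ in $\tilde w(s)$, we may replace the ratio of the $k_\lambda$ by $e^{-\lambda^{1/a}(s-v)}$ and discard $v\le u+1$. For the remaining $v$,
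$$\phi(v)/\phi(s)=e^{-(s-v)\bar f(s)}+O\big((s-v)\operatorname{osc}_{[v,s]}f\big).$$
Also $\int_0^\infty e^{-\lambda^{1/a}j}(1-e^{-j\bar f(s)})\Pi(j)\,dj=f(s)$. Therefore
$$|\tilde w(s)-f(s)|\le Ce^{-c(s-u)}+C\sum_{I\text{ outer}}e^{-c\operatorname{dist}(s,I)}\operatorname{osc}_If.$$
These errors are bounded, and their sum over the cells is at most $C(1+\mathcal E)$. Lemma 3.2 now gives (3.3) in case (i), and in case (ii) for $s\le3$.

In case (ii) with $s>3$, the claim is trivial if $u\ge1$. If $u<1$, use (3.1) with $c=2$. The upper bound follows from $G^{w-1}(u,v)\le\Theta\chi(u)^{-\mu}k_{-1}(v-u)$. The lower bound follows by restricting to $1\le v\le2$ and $s-1\le v'\le s$.

*Step 2.* If $\sigma_1=0$, the lemma is (3.3). Otherwise apply (3.1) with $c=0$, and (3.3) on both sides of $0$. Let $\pi$ be the probability measure on $(0,\sigma_1)\times(0,\sigma_2)$ with density
$$k_\lambda(\sigma_1-u)\,\Pi(u+v)\,k_\lambda(\sigma_2-v)/k_\lambda(\sigma).$$
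Since $\chi(\sigma_1\vee\sigma_2)\approx1$ and $k_\lambda(\sigma)$ is given by (A.2), it suffices to show that
$$\mathbb E_\pi\Big[\chi(u)^{-\mu}\chi(v)^{-\mu}\exp\Big(-\int_{-u}^v\bar f\Big)\Big]\approx\chi_-^{-2\mu}\big[1+\vartheta J(\rho/\chi_-)\big].\tag{3.4}$$
Here $\vartheta=\vartheta_{\rm II}$ in case (i) and $\vartheta=\vartheta_{\rm I}$ in case (ii).

Let $s_0=\sigma_-\wedge1$. By (A.2), $k_\lambda(\sigma_1)k_\lambda(\sigma_2)/k_\lambda(\sigma)\approx\vartheta s_0^{a-1}$. Splitting the integral at $s/2$ gives $\int_0^s\Pi(u+v)k_\lambda(s-v)\,dv\le Cu^{-a}k_\lambda(s)$ for $u\le s\wedge1$. So both marginal densities of $\pi$ are at most $C\vartheta s_0^{a-1}u^{-a}$ on $(0,s_0/2)$. Moreover,
$$s_0^{a-1}\int_0^{s_0/2}\chi(u)^{-2\mu}u^{-a}\,du\approx\chi_-^{-2\mu}J(\rho/\chi_-).$$
The upper bound in (3.4) follows from $\chi(u)^{-\mu}\chi(v)^{-\mu}\le\chi(u)^{-2\mu}+\chi(v)^{-2\mu}$.

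On $\{v<u<s_0/2\}$ the density of $\pi$ is comparable to $\vartheta s_0^{a-1}u^{-1-a}$. This gives the term with $J$ in the lower bound, which suffices in case (i) because $J(\rho/\chi_-)\ge J(1)$. In case (ii) the integrand is also at least $\chi_-^{-2\mu}$ everywhere. ∎

### 3.3. Proof of Proposition 3.1

In case (II), the minimizing $\lambda$ solves $\int(\lambda+f)^{1/a-1}=at$. For small $f_0$ it lies in a fixed compact subset of $(0,\infty)$.

Let $v$ be either $\lambda+w$, or $w'-1$. For the second choice, merge the outer cells on each side of $0$ into one. Let $\tau$ be a random variable with density
$$F=Z^v(\cdot,-\sigma_1,\sigma_2)/G^v(-\sigma_1,\sigma_2).$$
By (3.2), conditionally on a random skeleton $\mathfrak s$, the variable $\tau$ is a sum of independent variables $\tau_I$. The density of $\tau_I$ is proportional to $Z^v(\cdot,u_I,s_I)$.

Put $g_I=(s_I-u_I)\wedge1$. On a merged cell $v=-1$, and on any other cell $-1\le v\le(C+e_I)g_I^{-a}$. By (A.1), the density $F_I$ of $\tau_I/g_I^a$ therefore satisfies
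$$\Theta^{-1}u\,1_{\{u\le1\}}\le F_I(u)\le\Theta e^{-u/2}.\tag{3.5}$$
By the Cauchy–Schwarz inequality, $\tau^2\le(\sum g_I^{a/2})\sum\tau_I^2g_I^{-a/2}$. With (3.5), the conditional density of $\tau$ satisfies
$$t^2F(t\mid\mathfrak s)\le\Theta\Big(\sum g_I^{a/2}\Big)^2.$$
The sum is at most $Ct$ for the first choice of $v$, and at most $C$ for the second. Thus
$$F(t\mid\mathfrak s)\le\Theta.\tag{3.6}$$

*Upper bound in case (I).* Take $v=w'-1$. Since $w\le v+C+\mathcal E$, the bound follows from (3.6) and Lemma 3.3(ii).

*Upper bound in case (II).* Take $v=\lambda+w$. By Lemma 3.3(i), $Z^w(t,-\sigma_1,\sigma_2)\asymp\Lambda_{\rm II}e^\Psi F(t)$. The same lemma at $\lambda+\theta$ gives $\mathbb Ee^{\theta(\tau-t)}\le\Theta e^{Ct\theta^2}$ for $|\theta|\le\lambda/2$. Taking $\theta=\pm ct^{-1/2}$, we get
$$\mathbb E|\bar\tau-t|\le\Theta\sqrt t,\qquad\text{where }\bar\tau=\mathbb E[\tau\mid\mathfrak s].\tag{3.7}$$
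By (3.6) and (3.7), the skeletons with $\bar\tau<t/2$ contribute at most $\Theta t^{-1/2}$ to $F(t)$. By (3.6) we may also assume $t\ge\Theta$.

If $\bar\tau\ge t/2$, then $\sum g_I^a\ge t/\Theta$. Since $\sum g_I^{a/2}\le Ct$, at least $t/\Theta$ cells have $g_I\ge1/\Theta$. By (3.5), for these cells the characteristic function $\phi_I$ of $\tau_I$ satisfies $|\phi_I(\xi)|\le\exp(-(\xi^2\wedge1)/\Theta)$ and $\int|\phi_I|^2\le\Theta$. So the conditional characteristic function of $\tau$ is bounded in modulus by
$$|\phi_I(\xi)\phi_{I'}(\xi)|\exp\big(-t(\xi^2\wedge1)/\Theta\big),\tag{3.8}$$
where $I,I'$ are two such cells. Fourier inversion gives $F(t\mid\mathfrak s)\le\Theta t^{-1/2}$.

*Lower bound in case (II) for large $t$.* Let $\mathcal E\le M$, and allow constants to depend on $M$. If $\bar\tau\ge t/2$, then by (3.5) the conditional variance of $\tau$ is comparable to $t$, and the third moments of the $\tau_I$ have sum $O(t)$. Lyapunov's theorem and the majorant (3.8) give the local limit theorem for $F(\cdot\mid\mathfrak s)$ as $t\to\infty$, uniformly over such skeletons and data. Hence, for $t\ge t_M$, we have $F(t\mid\mathfrak s)\ge c_Mt^{-1/2}$ whenever $|\bar\tau-t|\le2\Theta\sqrt t$. By (3.7) this event has probability at least $1/2$.

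*Lower bound for $1\le t\le t_M$, in both cases.* Here $Z_*$ is comparable to $\sigma^{-1-a}\Lambda_{\rm I}$. By reflection assume $\sigma_2\ge\sigma_1$.

For $v=w'-1$ we have $\mathbb P(\tau\le1/2)\ge c_M$. Indeed, by (3.5) the cells on which $\chi$ is below a small constant have total conditional mean at most $1/8$. The other cells are bounded in number, and each of their $\tau_I$ is small with probability bounded below.

Let $c_1=1/(8C_1)$. For $0<u<1/2$ the Chapman–Kolmogorov equation gives
$$Z^w(t,-\sigma_1,\sigma_2)\ge\int_{\sigma_2-2c_1}^{\sigma_2-c_1}Z^{w'-1}(u,-\sigma_1,s)\,\eta_{t-u}(\sigma_2-s)\,ds,$$
and the last factor is at least $c_M$. Integrate over $u$. Then apply Lemma 3.3(ii) and the bound on $\mathbb P(\tau\le1/2)$, with $s$ in place of $\sigma_2$. ∎

## 4. Heat kernel of $-(-\Delta+1)^{\alpha/2}+\bar V$

**Proposition 4.1.** *Let $C_0,C_2\ge1$ and let $N$ be large. If $1\le t\le C_0(1+|x|\vee|y|)$, then $q\approx_NQ$. If in addition $x,y$ are not opposite, or $t\le T^a$, or $r\le C_2\ell(\ell+|b|)$, then $q\approx_NQ_0$.*

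Assume $|x|\le|y|$. For bounded $T$ all three functions are comparable to $1$. So we assume $T\ge2^{1/(1-a)}$, which gives $|x-y|\ge T/2$ in regime (I).

### 4.1. Decomposition into legs

We split paths into *legs* that start at a *pivot* $z$. Sums over $i$ run over the legs.

**Case A: $x,y$ are not opposite.** There is one leg, $i=2$, from $z=x$ to $x_2=y$. Put $T_2=T$ and $\sigma_1=0$. Integration over $z$ is omitted, and $S_x=S$.

**Case B: $x,y$ are opposite.** Let $e=(y-x)/|y-x|$, so that $b\in e^\perp$. There are two legs, from $z\in e^\perp$ to $x_1=x$ and to $x_2=y$. Put $T_i=|x_i-b|$. Then $|b|+2\le T_1\le T_2$, $r/2\le T_1\le r$ and $T_2\approx T$.

In case A, and in case B when $|z-b|\le2T_1$, we have
$$1+|z+\theta(x_i-z)|\ge c(1+|z|+\theta T_i),\qquad 0\le\theta\le1.\tag{4.1}$$
In case A this follows from $|x|\le2+2|b|$ and $t\le C_0(1+|x|+|x-y|)$. In case B the $e$-component of $z+\theta(x_i-z)$ has modulus $\theta T_i$ for every $z\in e^\perp$, and $|x_i-z|\le3T_i$ when $|z-b|\le 2T_1$.

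A *configuration* $\zeta=(\sigma_i,\gamma_i)$ consists of durations $\sigma_i>0$ and continuous paths $\gamma_i$ on $[0,1]$ from $z$ to $x_i$. The path $\gamma_2$ lies in $\mathbb R^d$ and $\gamma_1$ in $\mathbb R^{d+2}\supset\mathbb R^d$. Radial functions are extended radially. We attach to $\zeta$ the functions on $[-\sigma_1,\sigma_2]$ given by
$$w\big((-1)^i\theta\sigma_i\big)=\bar V(\gamma_i(\theta)),\qquad f\big((-1)^i\theta\sigma_i\big)=W(\gamma_i(\theta)).$$
Call $\zeta$ *admissible* if $\sigma=\sum\sigma_i\in[T/C_1,C_1T]$. Since $t\vee|x-y|\ge T/2$, we can make
$$\sigma+\frac{|x-y|^2}{4\sigma}+tI(\sigma/t),\qquad \sigma\notin(T/C_1,C_1T),\tag{4.2}$$
exceed any prescribed multiple of $T$ by choosing $C_1\ge4$ large. We fix $C_1$ in this way, independently of $N$.

Let $g_\sigma$ be the heat kernel of $\Delta$. Inserting $p(t,x,y)=\int_0^\infty e^{-\sigma}g_\sigma(x-y)\eta_t(\sigma)\,d\sigma$ into the perturbation series gives
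$$q(t,x,y)=\int_0^\infty e^{-\sigma}g_\sigma(x-y)\,\mathbb EZ^{\bar V(B)}(t,0,\sigma)\,d\sigma,$$
where $B$ is the Brownian bridge from $x$ to $y$ of duration $\sigma$. By (A.1) and (4.2), the non-admissible $\sigma$ contribute $O(e^{-3T})$. This is negligible, because $S$ and the $S_z$ occurring in $Q$ are at most $2T$ by (2.5).

In case B, split $B$ at its first visit to $e^\perp$. The time and place of this visit have density $(T_1/\sigma_1)g_{\sigma_1}(x-z)$. Given these, the modulus of the $e$-component of the first part, read backwards, is a three-dimensional Bessel bridge [2]. So the modulus of the first part has the law of the modulus of a Brownian bridge in $\mathbb R^{d+2}$. Thus, up to the negligible term, $q=\int q_z\,dz$, where
$$q_z=\int\varpi\,\exp\Big(-\sum\Big(\sigma_i+\frac{|x_i-z|^2}{4\sigma_i}\Big)\Big)\,\mathbb EZ^w(t,-\sigma_1,\sigma_2)\prod d\sigma_i.\tag{4.3}$$
The integral is over admissible durations. The weight $\varpi$ is $\prod(4\pi\sigma_i)^{-d/2}$, multiplied by $T_1/\sigma_1$ in case B. The paths are $\gamma_i(\theta)=z+\theta(x_i-z)+\sqrt{\sigma_i}\beta_i(\theta)$, where the $\beta_i$ are independent Brownian bridges from $0$ to $0$ on $[0,1]$ with generator $\Delta$.

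### 4.2. Minimizers

In regime (II) put
$$\mathcal I(\zeta)=\sum\Big(\sigma_i+\frac1{4\sigma_i}\int_0^1|\dot\gamma_i|^2\Big),\qquad \mathcal F(\lambda,\zeta)=\sum\sigma_i\int_0^1(\lambda+W(\gamma_i))^{1/a}-\lambda t,\qquad \Psi=\min_{\lambda\ge0}\mathcal F.$$
For admissible $\zeta$ the minimum is attained at some $\lambda\approx\ell^{-a}$, since $t/\sigma\approx\ell^{a-1}$ and $W\le C\varepsilon\ell^{-a}$. For such $\lambda$, (2.4) shows that $\omega=(\lambda+W)^{1/a}$ satisfies
$$\omega\approx\frac1\ell,\qquad |\nabla^j(\omega-\lambda^{1/a})(u)|\le C\,\frac\varepsilon\ell\,\frac{m^a}{(m+|u|)^{a+j}},\quad j=0,1,2.\tag{4.4}$$

**Lemma 4.2.** *Assume regime (II), and in case B let $|z^*-b|\le T_1$. The minimum of $\mathcal I-\Psi$ over admissible configurations with pivot $z^*$ is attained at some $\zeta^*$ and equals $S_{z^*}$. Let $\lambda^*$ minimize $\mathcal F(\cdot,\zeta^*)$, and put*
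$$\omega=(\lambda^*+W)^{1/a},\qquad v_i=\dot\gamma_i^*/\sigma_i^*,\qquad \bar v_i=(x_i-z^*)/\sigma_i^*,\qquad h_i(\theta)=\gamma_i^*(\theta)-z^*-\theta(x_i-z^*).$$
*Then*
$$\dot v_i=-2\sigma_i^*\nabla\omega(\gamma_i^*),\qquad 1-\tfrac14\int_0^1|v_i|^2=\int_0^1\omega(\gamma_i^*),\tag{4.5}$$
$$\sigma_i^*\approx T_i,\qquad 0\le2-|\bar v_i|\le C/\ell,\qquad |\dot h_i|\le C\varepsilon T_i/\ell.\tag{4.6}$$
*In case B there is a pivot $z^*$ with $|z^*-b|\le C\varepsilon T_1/\ell$ for which $S_{z^*}=S$ and $\sum v_i(0)$ is orthogonal to $e^\perp$.*

*Proof.* Let $X$ be a path of finite action, and let $\dot s(u)$ attain the minimum in (2.6) for $\dot X_u$. Parametrizing $X$ by $s$ gives a configuration $\zeta$, and the action of $X$ equals $\mathcal I(\zeta)+\int_0^t(I(\dot s)-W(X))\,du$.

For $\lambda\ge0$ we have $I(\dot s)-W\ge\lambda-\dot s(\lambda+W)^{1/a}$, with equality if $a/\dot s=(\lambda+W)^{1/a-1}$. So the action is at least $\mathcal I-\Psi$. Conversely, for admissible $\zeta$ and the minimizing $\lambda$, the equality case defines a time change of total length $t$. It yields a path of action at most $\mathcal I-\Psi$.

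The two extra dimensions do not lower the minimum. Indeed, the map $(u_\perp,u_\parallel)\mapsto u_\perp-|u_\parallel|e$ from $e^\perp\times\mathbb R^3$ to $\mathbb R^d$ is 1-Lipschitz, preserves the norm, and fixes $z^*$ and $x$. By (4.2) and Jensen's inequality, a path of action at most $3T$ has $\sigma$ in the interior of the admissible range. Since $S_{z^*}\le2T$, the two infima coincide.

A minimizer exists by the direct method, because $\Psi$ is continuous under uniform convergence. The equations (4.5) are the conditions of stationarity in $\gamma_i$ and $\sigma_i$.

Replace $\gamma_i^*$ on $[0,\theta]$ by its chord. By (4.4) this changes $\Psi$ by at most $C\varepsilon\sigma_i^*\theta/\ell$. Minimality therefore gives
$$\int_0^\theta|\dot h_i-h_i(\theta)/\theta|^2\le C\varepsilon(\sigma_i^*)^2\theta/\ell.\tag{4.7}$$
With $\theta=1$, this and (4.5) give $|\bar v_i|^2/4=1-(\lambda^*)^{1/a}+O(\varepsilon/\ell)$ and $|\bar v_i|\le2$. In case B we have $|\bar v_2|\ge T_2/(C_1T)\ge c$, so $|\bar v_1|\ge c$ as well. This proves the first two parts of (4.6).

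For the third part, choose $c_1>0$ with $1+|z^*+\theta(x_i-z^*)|\ge2c_1\theta T_i$. Let $\theta_0$ be the largest $\theta$ with $|h_i(\theta)|\ge c_1\theta T_i$. By (4.7) with $\theta=1$, we have $\theta_0\le C\varepsilon$. On $[\theta_0,1]$ we have $1+|\gamma_i^*|\ge c_1\theta T_i$, so (4.4) and (4.5) give
$$\int_{\theta_0}^1|\ddot h_i|\le C\varepsilon T_i/\ell.$$
Since $h_i(1)=0$, it follows that $|\dot h_i|\le C\varepsilon T_i$ on $[\theta_0,1]$. Suppose $\theta_0>0$. Then (4.7) with $\theta=2\theta_0$ gives $|2h_i(\theta_0)-h_i(2\theta_0)|\le C\sqrt\varepsilon\,\theta_0T_i$. Hence $|h_i(\theta_0)|\le C\sqrt\varepsilon\,\theta_0T_i$, which is impossible for small $\varepsilon$. So $\theta_0=0$, and (4.6) follows.

Finally, in case B minimize over all pivots in $e^\perp$. The minimum is $S$, because every path meets $e^\perp$. Let $\varsigma=|z^*-b|$. The argument above still gives $\sigma_1^*\approx T_1+\varsigma$, $\sigma_2^*\approx T_2$, and the bound on $\dot h_2$.

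Subtract $(1-\theta)(z^*-b)$ from both legs. This lowers $\mathcal I$ by at least $\varsigma^2/(4\sigma_1^*)$. The $e$-component of $\gamma_2^*$ is unchanged and is at least $\theta T_2/2$, so by (4.4) $\Psi$ changes by at most $C\varepsilon(\sigma_1^*+\varsigma)$. Thus $\varsigma^2\le C\varepsilon(T_1+\varsigma)^2$, and so $\varsigma\le T_1$. Now (4.6) holds for both legs. Stationarity in $z^*$ says that $\sum v_i(0)$ is orthogonal to $e^\perp$. With (4.6) this gives $\varsigma\sum1/\sigma_i^*\le C\varepsilon/\ell$. ∎

In regime (I) we put $\omega=\mathcal F=\Psi=\lambda^*=0$. We let $\zeta^*$ consist of the chords, with $\sigma_i^*=|x_i-z^*|/2$. Then (4.5) and (4.6) hold, and the last assertion of Lemma 4.2 holds with $z^*=b$, up to $O(1)$ in the action. In both regimes, with $\xi=\frac12\sum v_i(0)$, (4.5) and Section 2.3 give
$$\lambda^*t+\tfrac12\sum\int_0^1v_i\cdot d\gamma_i^*=S_{z^*}+O(1).\tag{4.8}$$

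### 4.3. Laplace's method

Fix $\zeta^*$ as above and any pivot $z$. Put $\varsigma=|z-z^*|$. Let $\varsigma'=\varsigma^2/(\ell+|z^*|+\varsigma)$ in regime (II), and $\varsigma'=0$ in regime (I). Put
$$B_z=P\,r^{-\frac{d-1}2}\Lambda(1+|z|)\exp\big(-S_{z^*}+\xi\cdot(z-z^*)\big),$$
omitting the power of $r$ in case A.

**Lemma 4.3.** *We have*
$$q_z\le C_NB_z\exp\Big(-\frac{c\,\varsigma^2}{r+\varsigma}+\frac{C\varepsilon\varsigma'}\ell\Big).$$
*If $\varsigma^2\le r$, then also $q_z\ge c_NB_z\exp(-C\varepsilon\varsigma'/\ell)$.*

*Proof. Step 1: change of measure.* In (4.3) apply the Cameron–Martin formula so that the paths become
$$\gamma_i=z+\theta(x_i-z)+(\sigma_i/\sigma_i^*)h_i+\sqrt{\sigma_i}\,\beta_i.$$
Expanding the squares shows that the exponent of leg $i$, including the Cameron–Martin density, equals
$$-\frac{|x_i-z-\sigma_i\bar v_i|^2}{4\sigma_i}-\sigma_i\Big(1-\tfrac14\int_0^1|v_i|^2\Big)-\tfrac12\int_0^1v_i\cdot d\gamma_i.$$
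Put $Y_i=\gamma_i-\gamma_i^*$, integrate $\int v_i\cdot dY_i$ by parts, and use (4.5) and (4.8). We obtain
$$q_z\approx e^{-S_{z^*}+\xi\cdot(z-z^*)}\int\varpi\ \mathbb E\big[e^{-\mathcal B-\mathcal G+\mathcal R}\,e^{-\Psi(\zeta)}Z^w(t,-\sigma_1,\sigma_2)\big]\prod d\sigma_i,\tag{4.9}$$
where
$$\mathcal B=\sum\frac{|z-z^*+(\sigma_i-\sigma_i^*)\bar v_i|^2}{4\sigma_i},\qquad \mathcal G=\mathcal F(\lambda^*,\zeta)-\Psi(\zeta)\ge0,$$
$$\mathcal R=\sum\Big[\sigma_i\int_0^1\big(\omega(\gamma_i)-\omega(\gamma_i^*)\big)-\sigma_i^*\int_0^1\nabla\omega(\gamma_i^*)\cdot Y_i\Big].$$

Define also
$$\mathcal D=\sum\frac{(\sigma_i-\sigma_i^*)^2+\varsigma^2}{\sigma_i},\qquad \mathcal X=\ell\sum\sigma_i\int_0^1|\omega(\gamma_i)-\omega(\gamma_i^*)|^2.$$
We claim that
$$c\mathcal D-C\mathcal X\le\mathcal B+\mathcal G\le C(\mathcal D+\mathcal X).\tag{4.10}$$
In case B, $\mathcal B\approx\mathcal D$, because $z-z^*\perp e$ and $|\bar v_i\cdot e|\approx1$. In case A, $\mathcal B=|\bar v_2|^2\mathcal D/4$. This settles regime (I).

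In regime (II), $\partial_\lambda^2\mathcal F\approx T\ell^{2a-1}$ for $\lambda\approx\ell^{-a}$, and $\partial_\lambda\mathcal F(\lambda^*,\zeta^*)=0$. Hence
$$\mathcal G\approx\frac{(\partial_\lambda\mathcal F(\lambda^*,\zeta))^2}{T\ell^{2a-1}}\approx\frac1{T\ell}\Big(\sum c_i(\sigma_i-\sigma_i^*)+O\big(\sqrt{T\ell\mathcal X}\big)\Big)^2,\qquad c_i\approx1.$$
So $\mathcal G\le C(\mathcal D+\mathcal X)$, and in case A also $\mathcal G\ge c\mathcal D/\ell-C\mathcal X$. Since $|\bar v_2|^2+1/\ell\ge c$ by (4.6), the claim follows.

*Step 2: the size of the fluctuations.* On leg $i$ write $s=\theta T_i$ and $\tilde\beta_i(s)=\sqrt{T_i}\,\beta_i(\theta)$, extended by $0$ for $s>T_i$. Let $\Xi_\beta\ge0$ be the least number such that, on each leg,
$$|\tilde\beta_i(s)|^2\le(1+s)\big(\Xi_\beta+C\log(2+s)\big)\ \text{ for all }s,\qquad \sum_{k\ge1}\frac{\operatorname{osc}_{[(k-1)\ell,k\ell]}\tilde\beta_i}{\ell\,k^{1+a}}\le\sqrt{\Xi_\beta}.$$
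For large $C$ we have $\mathbb Ee^{c\Xi_\beta}\le C$, uniformly in $T_i$ and $\ell$. To see this, write $\tilde\beta_i(s)=\mathsf B(s)-(s/T_i)\mathsf B(T_i)$ with a Brownian motion $\mathsf B$. For the first condition use the Gaussian maximal inequality and a union bound over unit intervals. For the second use Jensen's inequality.

Put
$$\Xi=1+\mathcal D+\Xi_\beta,\qquad \psi(s)=\Xi+\sqrt{s(\Xi+\log(2+s))}.$$
Call leg $i$ *regular* if $\sigma_i^*/2\le\sigma_i\le2\sigma_i^*$. Otherwise $\sigma_i+T_i\le C\Xi$. In both cases $|\sigma_i-\sigma_i^*|+\varsigma\le\sqrt{2\Xi\sigma_i}$ and $|h_i|\le C\varepsilon s/\ell$. It follows that
$$|Y_i-(1-\theta)(z-z^*)|+\theta|\sigma_i-\sigma_i^*|+\theta\varsigma\le C\psi(s).\tag{4.11}$$
For an irregular leg, each term on the left is simply $O(\Xi)$.

*Step 3: the remainder.* We show that
$$|\mathcal R|+\mathcal X\le C\Upsilon,\qquad\text{where }\Upsilon=1+\varepsilon(\Xi+\varsigma'/\ell).\tag{4.12}$$
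Only regime (II) needs proof. Put $n=m+|z^*|+s$ and $\Xi'=\Xi+\varsigma'$. By (4.1) and (4.6), $m+|\gamma_i^*|\ge cn$. Since $\varsigma\le\varsigma'+\sqrt{\varsigma'n}$, (4.11) gives
$$|Y_i|\le C\Xi'+C\sqrt{n(\Xi'+\log2n)}.$$
Let
$$\mathcal T=\big|\omega(\gamma_i)-\omega(\gamma_i^*)-\nabla\omega(\gamma_i^*)\cdot Y_i\big|+\frac\ell\varepsilon\big|\omega(\gamma_i)-\omega(\gamma_i^*)\big|^2.$$
Where $n$ exceeds a large multiple of $\Xi'$, $|Y_i|$ is a small fraction of $n$. There (4.4) gives $\mathcal T\le C\frac\varepsilon\ell(m/n)^a(\Xi'+\log2n)/n$. The remaining $s$ form a set of measure $O(\Xi')$, on which $\mathcal T\le C\frac\varepsilon\ell(1+(m/n)^a\Xi'/n)$. Therefore
$$\int_0^{T_i}\mathcal T\,ds\le C\frac\varepsilon\ell(\Xi'+\log2m)\le C\Upsilon,$$
where we used $\varepsilon\log(2N\ell)\le C\ell$.

A regular leg thus contributes at most $C\varepsilon\Upsilon$ to $\mathcal X$. An irregular leg contributes at most $C\varepsilon^2\sigma_i\le C\varepsilon^2\Xi$. So $\mathcal X\le C\varepsilon\Upsilon$. Finally,
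$$\sum|\sigma_i-\sigma_i^*|\int_0^1|\omega(\gamma_i)-\omega(\gamma_i^*)|\le\sqrt{\mathcal D\mathcal X}\le\varepsilon\Xi+\mathcal X/\varepsilon.$$
These bounds give (4.12).

*Step 4: application of Proposition 3.1.* We rescale by the identity
$$Z^w(t,u,s)=\ell^{-1}Z^{\ell^aw(\ell\,\cdot)}(t\ell^{-a},u/\ell,s/\ell).$$
Regimes (I) and (II) then become cases (I) and (II) of Proposition 3.1, with $f_0\le C\varepsilon$. We describe the cells in the original units. Take $\rho=(1+|z|)\wedge\ell$, and on leg $i$ put $u=\theta\sigma_i$ and $u'=\rho+u$. Then $\chi=u'\wedge\ell\geq 1$ and
$$e_I=\sup_I\chi^a\big|\bar V(\gamma_i)-W(\gamma_i)-A_\mu(\chi^{-a}-\ell^{-a})\big|.$$
The oscillation terms are $\ell^a\operatorname{osc}_IW(\gamma_i)$. We show that
$$\mathcal E\le C\varepsilon\Xi+C_N.\tag{4.13}$$

If $|z-b|>2T_1$ in case B, then $\varsigma\ge T_1$. Since $\varsigma^2\le\Xi\sigma_1\le C\Xi(T_1+\Xi)$, this gives $|z|\le C\Xi$. So (4.1) holds for every pivot up to an additive error $O(\Xi)$. By (4.11), $u\le C(s+\Xi)$ and $s\le C(u+\Xi)$. Together with (4.6) and (4.11) this yields
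$$1+|\gamma_i|\ge cu'-C\Xi,\qquad\text{and}\qquad \big||\gamma_i|-2u\big|\le|z|+C\psi(u)\ \text{ for }u\le\ell.\tag{4.14}$$

Call a cell *near* if $u'<C'\Xi$ somewhere on it, and *far* otherwise. We take $C'$ so large that $1+|\gamma_i|\ge cu'$ on far cells.

On a near cell, $e_I\le C\varepsilon\sup_I\chi^a+C1_{\{I\text{ inner}\}}$. There are $O(\log2\Xi)$ near inner cells, and the sum of $\sup_I\chi$ over the near cells is $O(\Xi)$. So the near cells contribute at most $C\varepsilon\Xi+C\log2\Xi$ to $\sum(e_I+e_I^{1/a})$.

On a far inner cell we have $\rho=1+|z|$, and (2.4) and (4.14) give
$$e_I\le C_N(u')^{-a}+C\frac\rho{u'}+C\sqrt{\frac{\Xi+\log2u'}{u'}}+C\Big(\frac{u'}\ell\Big)^a.$$
Here $u'$ runs through a dyadic sequence between $\rho\vee\Xi$ and $\ell$, so the sum is at most $C_N$. If the $k$-th outer cell is far, (2.4) gives $e_I\le C_Nk^{-1-a}$.

Each oscillation term is at most $C\varepsilon$. So the near cells and the irregular legs contribute at most $C\varepsilon\Xi$. If the $k$-th outer cell of a regular leg is far, its term is at most $Ck^{-1-a}\ell^{-1}\operatorname{osc}_I\gamma_i$. Moreover $\operatorname{osc}_I\gamma_i\le C\ell\sqrt\Xi+C\operatorname{osc}_I\tilde\beta_i$. By the definition of $\Xi_\beta$, these terms have sum at most $C\sqrt\Xi$. Since $\log2\Xi+\sqrt\Xi\le\varepsilon\Xi+C_N$, we obtain (4.13).

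Next, $r'=1+|z|+\sigma_1\wedge\sigma_2$ satisfies $r/(C\Xi)\le r'\le C\Xi r$. So the factor $\Lambda_{\rm I}$ or $\Lambda_{\rm II}$ agrees with $\Lambda(1+|z|)$ up to a factor $C\Xi^C$. Also $PT^{(d-1)/2}$ is comparable to $tT^{-1-a}$ in regime (I), and to $(\ell T)^{-1/2}$ in regime (II). Proposition 3.1 therefore gives
$$e^{-\Psi}Z^w\le C_Ne^{C\varepsilon\Xi}\,PT^{\frac{d-1}2}\Lambda(1+|z|).\tag{4.15}$$
It also gives the matching lower bound, with a constant $c_N$, when $\Xi$ is bounded.

*Step 5: integration.* Insert (4.10), (4.12) and (4.15) into (4.9). The constants multiplying $\varepsilon\Xi$ do not depend on $N$. So for large $N$ the factor $e^{C\varepsilon\Xi}$ is absorbed by $e^{-c\mathcal D}$ and by the exponential moment of $\Xi_\beta$. We have $\mathcal D\ge c\varsigma^2/(r+\varsigma)$, and
$$\int\varpi\exp\Big(-c\sum\frac{(\sigma_i-\sigma_i^*)^2}{\sigma_i}\Big)\prod d\sigma_i\le C\prod T_i^{-\frac{d-1}2}.$$
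This proves the upper bound. For the lower bound, restrict (4.9) to the event $\Xi_\beta\le C$ and to the admissible durations with $|\sigma_i-\sigma_i^*|\le c\sqrt{T_i}$. These durations have measure at least $c\prod\sqrt{T_i}$, and $\Xi\le C$ there because $\varsigma^2\le r$. ∎

### 4.4. Proof of Proposition 4.1

In case A, Lemma 4.3 with $z=z^*=x$ gives $q\approx_NP\Lambda(r)e^{-S}$. This is comparable to $Q_0$, since $|b|+\sqrt r\approx r$.

Consider case B. The function $\Lambda$ is non-increasing, and
$$\Lambda(\rho)\le C(\rho'/\rho)^\nu\Lambda(\rho'),\qquad\rho\le\rho'.\tag{4.16}$$
Here we may take $\nu<d-1$ if $d\ge2$, and $\nu=0$ if $d=1$, because $2\mu+a<d$.

Lemma 4.3 with $z^*=z$ gives $q_z\approx_NPr^{-(d-1)/2}\Lambda(1+|z|)e^{-S_z}$ for $|z-b|\le r/2$. For the other $z$ take $z^*=b$. Then $\bar v_i\parallel e$, so $|\xi\cdot(z-b)|\le C\varepsilon\varsigma$ by (4.6). Hence
$$q_z\le C_NPr^{-\frac{d-1}2}\Lambda(1)e^{-S_b-c\varsigma},\qquad\varsigma>r/2.$$
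By (4.16) and the lower bound of Lemma 4.3, the integral of this is at most $C_N\int_{|z-b|\le1}q_z\,dz$. Thus $q\approx_NQ$.

Now suppose that $t\le T^a$ or $r\le C_2\ell(\ell+|b|)$. Take the pivot $z^*$ from the last assertion of Lemma 4.2, so that $\xi\cdot(z-z^*)=0$. In regime (II) we have $|z^*-b|\le C\varepsilon r/\ell\le(\ell+|b|)/2$, and hence $\varsigma'/\ell\le C\varsigma^2/(r+\varsigma)$. So the upper bound of Lemma 4.3 holds with the exponent $-c\varsigma^2/(r+\varsigma)$ alone. The lower bound holds without exponential factor for $\varsigma^2\le r$. Integrating over $z$ and using (4.16), we get
$$q\approx_NP\,\Lambda(|z^*|+\sqrt r)\,e^{-S}.$$
If $\ell\ge\sqrt r$, then $|z^*-b|\le C\sqrt r$. If $\ell<\sqrt r$, the bracket in $\Lambda$ is bounded for all arguments $\rho\ge\sqrt r$. In either case we may replace $z^*$ by $b$. ∎

## 5. Heat kernel of $L$ and consequences

From now on constants may depend on $N$.

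### 5.1. A renewal formula

Put $q_x(s)=q(1+s,0,x)$ and
$$R(t,x,y)=\iint_{\substack{s,u>0\\ s+u<t}}q_x(s)q_y(u)\,e^{-E(t-s-u)}\,ds\,du.$$

**Proposition 5.1.** *For $t\ge1$ and $x,y\in\mathbb R^d_0$, $\ \tilde p(t,x,y)\approx H(x)H(y)\,[\,q(t,x,y)+R(t,x,y)\,]$.*

*Proof.* By (2.1) and the local integrability of $H$, we have $\int p(1,x,u)H(u)p(1,u,v)\,du\approx p(1,x,v)$. Hence $\tilde p(1/2,x,v)\approx H(x)(\bar P_1\tilde P_{1/2})(x,v)$. Apply this to both outer factors of $\tilde P_t=\tilde P_{1/2}\tilde P_{t-1}\tilde P_{1/2}$ to get
$$\tilde p(t,x,y)\approx H(x)H(y)\,(\bar P_1\tilde P_t\bar P_1)(x,y).$$
Two applications of Duhamel's formula give
$$\tilde P_t=\bar P_t+\int_0^t\bar P_sU\bar P_{t-s}\,ds+\iint_{s+u<t}\bar P_sU\tilde P_{t-s-u}U\bar P_u\,ds\,du.$$
Let $F=q_x*q_y$ and $\Phi(\tau)=\langle U,\tilde P_\tau U\rangle$. By (2.3),
$$(\bar P_1\tilde P_t\bar P_1)(x,y)\approx q(t,x,y)+F(t)+(F*\Phi)(t).$$

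By Lemma 2.1, $\Phi(\tau)\ge ce^{-E\tau}$ for all $\tau>0$. By (2.1), $\tilde P_{1/2}U\in L^2$, so $\Phi(\tau)\le Ce^{-E\tau}$ for $\tau\ge1$. Duhamel's formula gives $\int_0^1\tilde P_\tau V\,d\tau\le e\tilde P_11\le CH$. Since $UH\in L^1$, we get $\int_0^1\Phi<\infty$.

Finally, (2.3) and a linear change of variable give $F(\tau')\le CF(\tau)$ for $\tau\ge1/2$ and $|\tau-\tau'|\le1$. Therefore $F(t)+(F*\Phi)(t)\approx\int_0^tF(t-\tau)e^{-E\tau}\,d\tau=R$. ∎

### 5.2. Proofs of the main theorems

Take $C_0=16/(1-E)$. We have $Q+Q_0\le CT^Ce^{-S}$, $q\le Ce^{-(1-V(N))t}$ and $q_x(0)\ge ce^{-2|x|}$. So for large $N$, (2.7) shows that for $t>C_0(1+|x|\vee|y|)$,
$$q+Q+Q_0\le Ce^{-Et-(1-E)t/4}\,q_x(0)q_y(0).\tag{5.1}$$
For all $t\ge1$, (2.3) gives
$$R\ge ce^{-Et}q_x(0)q_y(0).\tag{5.2}$$

*Proof of Theorem 1.2.* By Proposition 4.1, (5.1) and (5.2), $q+R\approx Q+R$. Proposition 4.1 also gives $q_x(s)\approx Q(1+s,0,x)$ when $1+s\le C_0(1+|x|)$, and in particular for $s\le1$. For larger $s$, (5.1) bounds both functions by $Ce^{-Es-cs}q_x(0)$. Hence
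$$\int_0^\tau e^{Es}q_x(s)\,ds\approx\int_0^\tau e^{Es}Q(1+s,0,x)\,ds,\qquad\tau>0.$$
Apply this to the two variables in $R$ in turn, and use Proposition 5.1. ∎

*Proof of Theorem 1.1.* Now $E=0$. Put $\mathcal H(t,x)=\int_0^tq_x$. Then
$$\mathcal H(t/2,x)\mathcal H(t/2,y)\le R\le\mathcal H(t,x)\mathcal H(t,y).$$
We claim that $H(x)\mathcal H(t,x)\approx h(t,x)$ for $t\ge1/2$.

By Proposition 5.1, $\tilde p(2t,x,y)\ge cH(x)\mathcal H(t,x)$ for $|y|\le1$. Integrating against $h_\delta(y)$ and using (2.2) gives $H(x)\mathcal H(t,x)\le Ch_\delta(x)$. This proves the claim for bounded $|x|$.

For large $|x|$ and $1+s\le|x|^a$, Proposition 4.1 in regime (I) gives
$$q_x(s)\approx(1+s)^{1+\mu/a}\,|x|^{-\frac{d+1+\alpha}2}e^{-|x|}.$$
We have $h_\delta(x)\approx|x|^{-(\delta+1)/2}e^{-|x|}$ and $2+\mu/a=1+(d-\delta)/\alpha$. Integration thus proves the claim for $t\le|x|^a-1$. For larger $t$ it follows from the monotonicity of $\mathcal H$ and the upper bound just proved. Consequently,
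$$H(x)H(y)R\approx h(t,x)h(t,y).$$

It remains to show that $q+R\approx Q_0+R$. By Proposition 4.1, (5.1) and (5.2), we need only consider opposite $x,y$ in regime (II) with $t\le C_0(1+|x|\vee|y|)$ and $r>C_2\ell(\ell+|b|)$. Then $\ell^2\le r\le T$, so $T/\ell\ge\sqrt T$. Moreover,
$$|x|+|y|-|x-y|\le\frac{2|b|^2}r\le\frac{2T}{C_2^2\,\ell}.$$
The constant $c$ in (2.7) does not depend on $N$ or $C_2$. For large $C_2$ we therefore get
$$q+Q_0\le CT^Ce^{-S}\le CT^Ce^{-c\sqrt T}e^{-|x|-|y|}\le Cq_x(0)q_y(0)\le CR.\qquad∎$$

### 5.3. Consequences

**Corollary 5.2.** *Let $V=V_\delta$ with $\delta\le\delta^*$, and let $t\ge1$. If $|x|\le1$, then $\tilde p(t,x,y)\approx h(t,x)h(t,y)$ for all $y\ne0$. If $t>16(1+|x|\vee|y|)$, then $\tilde p(t,x,y)\approx h_\delta(x)h_\delta(y)$.*

*Proof.* In both cases $q\le CR$. This follows from (2.3) in the first case, and from (5.1) and (5.2) in the second. ∎

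**Remark 5.3.** The correction in the exponent cannot be omitted. Let $V=V_\delta$, $x=y$ and $t=|x|\ge1$. The constant path gives $S\le t(1-W(x))$. Since $P\approx t^{-d/2}$ and $p(t,x,x)\approx t^{-d/2}e^{-t}$, Theorem 1.2 yields
$$\tilde p(t,x,x)\ge c\,p(t,x,x)\exp\big(c|x|^{1-\alpha/2}\big).$$
So (1.1) fails for large times even with arbitrary polynomial weights. At these points the ground state term of Theorem 1.1 is exponentially smaller than $p(t,x,x)$.

## Appendix. The stable subordinator

The density $\eta_t$ has Laplace transform $e^{-t\theta^a}$. It is positive and continuous on $(0,\infty)$, and by [19]
$$\eta_t(s)=s^{-1}\eta_{ts^{-a}}(1),\qquad \eta_u(1)\approx u\ \text{ for }u\le1,\qquad \eta_u(1)\le Cu\,e^{-cu^{1/(1-a)}}.\tag{A.1}$$
In particular $\sup_ue^{\lambda u}\eta_u(1)\le Ce^{C\lambda^{1/a}}$ for $\lambda\ge0$.

The function $k_\lambda(s)=\int_0^\infty e^{\lambda t}\eta_t(s)\,dt$ equals $s^{a-1}E_{a,a}(\lambda s^a)$. Here $E_{a,a}(u)=\sum_{j\ge0}u^j/\Gamma(aj+a)$ is the Mittag-Leffler function. Its asymptotics [10] give, for $s>0$,
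$$k_{-1}(s)\approx s^{a-1}(1+s)^{-2a},\qquad k_\lambda(s)=a^{-1}\lambda^{1/a-1}e^{\lambda^{1/a}s}+O(s^{a-1})\quad\text{uniformly in }\lambda\ge0.\tag{A.2}$$
Thus $k_\lambda(s)\approx(s\wedge1)^{a-1}e^{\lambda^{1/a}s}$ for $\lambda$ in a compact subset of $(0,\infty)$.

## References

1. S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations*, Princeton Univ. Press, 1982.
2. J. Bertoin, L. Chaumont, J. Pitman, Path transformations of first passage bridges, *Electron. Commun. Probab.* 8 (2003), 155–166.
3. K. Bogdan, B. Dyda, P. Kim, Hardy inequalities and non-explosion results for semigroups, *Potential Anal.* 44 (2016), 229–247.
4. K. Bogdan, T. Grzywny, T. Jakubowski, D. Pilarczyk, Fractional Laplacian with Hardy potential, *Comm. Partial Differential Equations* 44 (2019), 20–50.
5. K. Bogdan, W. Hansen, T. Jakubowski, Time-dependent Schrödinger perturbations of transition densities, *Studia Math.* 189 (2008), 235–254.
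6. K. Bogdan, W. Hansen, T. Jakubowski, Localization and Schrödinger perturbations of kernels, arXiv:1201.4530.
7. K. Budnik, T. Grzywny, P. Sztonyk, Asymptotics of transition densities for Lévy processes with stochastic resetting, arXiv:2607.13273.
8. X. Chen, K. Kaleta, J. Wang, Heat kernels and Green functions for fractional Schrödinger operators with confining potentials, arXiv:2502.11320.
9. X. Chen, J. Wang, Sharp two-sided heat kernel estimates for Schrödinger operators with decaying potentials, arXiv:2401.09005.
10. R. Gorenflo, A. A. Kilbas, F. Mainardi, S. V. Rogosin, *Mittag-Leffler Functions, Related Topics and Applications*, Springer, 2014.
11. A. Grigor'yan, L. Saloff-Coste, Heat kernel on manifolds with ends, *Ann. Inst. Fourier* 59 (2009), 1917–1997.
12. N. Ikeda, S. Watanabe, On some relations between the harmonic measure and the Lévy measure for a certain class of Markov processes, *J. Math. Kyoto Univ.* 2 (1962), 79–95.
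13. T. Jakubowski, K. Kaleta, K. Szczypkowski, Relativistic stable operators with critical potentials, *Doc. Math.* 29 (2024), 209–245; arXiv:2208.00687.
14. T. Jakubowski, K. Kaleta, K. Szczypkowski, Bound states and heat kernels for fractional-type Schrödinger operators with singular potentials, arXiv:2208.00683.
15. T. Jakubowski, K. Szczypkowski, Invariant and super-median functions for perturbed heat kernels, arXiv:2610.24860.
16. K. Kaleta, R. L. Schilling, Progressive intrinsic ultracontractivity and heat kernel estimates for non-local Schrödinger operators, *J. Funct. Anal.* 279 (2020), 108606.
17. V. V. Petrov, *Sums of Independent Random Variables*, Springer, 1975.
18. M. Schilder, Some asymptotic formulas for Wiener integrals, *Trans. Amer. Math. Soc.* 125 (1966), 63–85.
19. V. M. Zolotarev, *One-Dimensional Stable Distributions*, Amer. Math. Soc., 1986.
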